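\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbb}
\newcommand{\ak}{\mathfrak}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\title[Optimal order of determinacy]{The optimal order of bi-Lipschitz and $C^r$ determinacy of function germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the Kuiper--Kuo theorem, a function germ satisfying $|\nabla f(x)|\geq c|x|^\ell$ is topologically determined by a jet of order about $\ell$. The same method gives $C^r$ determinacy at order about $(r+1)\ell$. We prove that the optimal order is $\lfloor(1+\frac r2)\ell\rfloor$ for $C^r$ equivalence and $\lceil\frac32\ell\rceil-1$ for bi-Lipschitz equivalence, for every integer $\ell\geq3$, over the real and the complex numbers. More generally, we find the optimal order in terms of $\ell$ and the multiplicity for every H\"older class of exponent at least one. The upper bounds extend to non-isolated singularities.
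\end{abstract}

\maketitle

\section{Introduction}

The study of sufficiency of jets, which goes back to Thom, asks how much of the Taylor series of a function determines the function up to a change of coordinates. For continuous changes of coordinates the answer is given by the {\L}ojasiewicz inequality
\begin{equation}\label{eq_loj}
|\nabla f(x)|\geq c|x|^\ell .
\end{equation}
Kuiper \cite{Kuiper} and Kuo \cite{Kuo} proved that \eqref{eq_loj}, with $\ell$ an integer, makes the $(\ell+1)$-jet of $f$ topologically sufficient. Bochnak and {\L}ojasiewicz \cite{BL} proved a converse. For holomorphic germs see Teissier \cite{Teissier2} and Bochnak--Kucharz \cite{BK}.

More regular changes of coordinates require longer jets. Takens \cite{Takens} showed that under \eqref{eq_loj} some jet determines $f$ up to $C^r$ equivalence, for every finite $r$; see also \cite{BK}, Wall's survey \cite{Wall}, and Migus \cite{Migus} for a condition in terms of powers of the Jacobian ideal. Bi-Lipschitz equivalence, which has moduli by Henry and Parusi\'nski \cite{HP}, was considered from the viewpoint of sufficiency by Valette \cite{Valette}. For quasihomogeneous germs there are estimates in terms of the weights, due to Bromberg and L\'opez de Medrano \cite{BLM}, Ruas and Saia \cite{RS}, Fernandes and Ruas \cite{FR}, and Nguyen, Ruas and Trivedi \cite{NRT}. For an arbitrary germ the classical method is to flow along the gradient, and it yields $C^r$ determinacy at order about $(r+1)\ell$. As far as we know, the correct order has remained unknown, even for $C^1$ and for bi-Lipschitz equivalence.

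In this article we determine it. Let $f$ have multiplicity $m\geq 3$ and satisfy \eqref{eq_loj} with $\ell>m-1$, and put
\begin{equation}\label{eq_a}
a=\frac{\ell-m+3}{2}.
\end{equation}
Germs of multiplicity $2$ are included by taking $m=3$. We show that $f$ is $C^r$ determined by its jet of order $\lfloor \ell+ra\rfloor$ and bi-Lipschitz determined by its jet of order $\lceil\ell+a\rceil-1$. We also show that for all integers $\ell\geq m\geq 3$ and $r\geq1$ there is a polynomial for which neither number can be lowered. Thus every derivative of the coordinate change costs exactly $a$ orders of the jet, whereas the gradient method spends $2a-1$.

The classical estimate is recalled in Section \ref{sec_known}. In Section \ref{sec_field} we construct a solution of $\nabla f\cdot v=1$ that varies much more slowly than the normalized gradient. On a ball of radius comparable to $|x|^a$ the map $\nabla f$ is affine up to an error smaller than $|\nabla f|$. An affine image of a ball is convex, so one constant direction is transversal to the levels of $f$ on the whole ball, however fast the gradient turns. In Section \ref{sec_trivial} we integrate the resulting vector field. The argument allows any closed set in place of the origin, so it also applies to non-isolated singularities, whose topological sufficiency was studied in \cite{MRS} and \cite{BeK}.

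Sections \ref{sec_example} and \ref{sec_obstruction} contain the lower bounds. We give a polynomial $f$ with prescribed $\ell$ and $m$ and compare it with $f+t^k$, where $t$ is one of the coordinates. It is not enough to show that a trivializing vector field does not exist, since two germs may be equivalent in other ways. We exclude all equivalences, and even all coordinate changes that preserve the size of the function up to a bounded factor. In the differentiable case the obstruction is a residue.

The main results are Theorems \ref{thm_upper} and \ref{thm_lower} in Section \ref{sec_main}. The orders found there are optimal among bounds that do not depend on the number of variables. Our examples have six variables in the bi-Lipschitz case and about $6r$ variables in the $C^r$ case. Over $\bb C$ a linear growth in $r$ cannot be avoided (Remark \ref{rem_dimension}).

We write $\bb K$ for $\bb R$ or $\bb C$, $|\cdot|$ for the Euclidean norm and the associated operator norms, and $B(x,\rho)$ for a closed ball. For $u,v\in\bb K^n$ we put $u\cdot v=\sum u_iv_i$, with no conjugation. The notation $A\lesssim B$ means that $A\leq CB$ for a constant $C$, and $A\asymp B$ means $A\lesssim B\lesssim A$. In estimates of $j$-th derivatives the constant may depend on $j$.

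\section{Preliminaries}\label{sec_prelim}

A function is called \emph{smooth} if it is $C^\infty$ when $\bb K=\bb R$ and holomorphic when $\bb K=\bb C$. Let $\ak m$ be the ideal of smooth germs vanishing at $0\in\bb K^n$, and let $\nabla f=(\partial f/\partial x_1,\ldots,\partial f/\partial x_n)$. The \emph{initial form} of $f$ is the first non-zero homogeneous term of its Taylor series, and its degree is the \emph{multiplicity} of $f$. The least $\ell$ for which \eqref{eq_loj} holds near $0$ is the \emph{{\L}ojasiewicz exponent} of $f$. Vector fields and changes of coordinates are never required to be holomorphic, and $D^j$ denotes the $j$-th derivative in the real sense.

For a real number $\sigma\geq1$ write $\sigma=q+\alpha$ with $q$ an integer and $0<\alpha\leq1$. We denote by $\Lambda^\sigma$ the class $C^{q,\alpha}$ of $C^q$ maps whose $q$-th derivative is $\alpha$-H\"older. So $\Lambda^1$ is the class of Lipschitz maps, and for germs we have $\Lambda^\sigma\subset C^r\subset\Lambda^r$ when $r\geq 1$ is an integer and $\sigma>r$.

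Let $\mathcal C$ be one of the classes $\Lambda^\sigma$ or $C^r$. Two germs $f,g\in\ak m$ are \emph{$\mathcal C$-equivalent} if $g\circ\varphi=f$ for a homeomorphism germ $\varphi:(\bb K^n,0)\to(\bb K^n,0)$ such that $\varphi$ and $\varphi^{-1}$ are of class $\mathcal C$. We call them \emph{weakly $\mathcal C$-equivalent} if only $|g\circ\varphi|\asymp|f|$ is required. This is implied by contact equivalence of class $\mathcal C$. We say that $f$ is \emph{$\mathcal C$-determined by its $s$-jet} if $f+h$ is $\mathcal C$-equivalent to $f$ for every $h\in\ak m^{s+1}$.

Equivalences will be produced by the Thom--Levine criterion; for its Lipschitz form see \cite{NRT}.

\begin{lem}\label{lem_TL}
Let $f,h\in\ak m$ and $\sigma=q+\alpha\geq1$. Let $\xi_\lambda$, $\lambda\in[0,1]$, be vector fields on a neighbourhood of $0$, bounded in $\Lambda^\sigma$, whose derivatives of order at most $q$ are continuous in $(x,\lambda)$. If $\xi_\lambda(0)=0$ and $\nabla(f+\lambda h)\cdot\xi_\lambda=-h$, then $f$ and $f+h$ are $\Lambda^\sigma$-equivalent.
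\end{lem}

\begin{proof}
The flow $\varphi_\lambda$ of $\xi_\lambda$ fixes $0$ and is defined near $0$ for all $\lambda\in[0,1]$. By the variational equations and Gronwall's inequality, $\varphi_\lambda$ and its inverse are of class $\Lambda^\sigma$. The derivative of $(f+\lambda h)\circ\varphi_\lambda$ with respect to $\lambda$ vanishes, so $(f+h)\circ\varphi_1=f$.
\end{proof}

The next lemma is Sampaio's rescaling construction \cite{Sampaio}, which was applied to initial forms in \cite{NRT}.

\begin{lem}\label{lem_rescale}
Let $f,g\in\ak m$ have the same initial form $H$, and let $\varphi$ be a bi-Lipschitz homeomorphism germ of $(\bb K^n,0)$ with $|g\circ\varphi|\asymp|f|$. Every sequence of positive numbers $s\to0$ has a subsequence along which $\varphi(sz)/s$ converges to a bi-Lipschitz homeomorphism $\psi$ of $\bb K^n$. It satisfies $\psi(0)=0$ and $|H\circ\psi|\asymp|H|$.
\end{lem}

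\begin{proof}
Apply the Arzel\`a--Ascoli theorem to $\varphi(sz)/s$ and $\varphi^{-1}(sz)/s$. The limits are Lipschitz and inverse to each other. If $m=\deg H$, then $s^{-m}f(sz)\to H(z)$ and $s^{-m}g(\varphi(sz))\to H(\psi(z))$.
\end{proof}

We also need two inequalities for polynomials. For $\rho=1$ they follow from the equivalence of norms on a finite-dimensional space, and the general case follows by scaling.

\begin{lem}\label{lem_poly}
Let $P$ range over the polynomials of bounded degree in $n$ variables, and let $\rho>0$. With constants depending only on $n$ and the degree bound:

(i) $|D^2P(p)|\lesssim\rho^{-2}\sup_{B(p,\rho)}|P|$ for every ball $B(p,\rho)\subset\bb K^n$;

(ii) $\sup\{|P(x)|:x\in\bb C^n,\ \max|x_i|\leq\rho\}\lesssim\sup\{|P(x)|:x\in[-\rho,\rho]^n\}$.
\end{lem}

Finally, we use Paw{\l}ucki's Puiseux theorem with parameters \cite{Pawlucki} in the following form.

\begin{thm}\label{thm_puiseux}
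Let $\Omega\subset\bb R^N$ be an open box and $z:\Omega\times(0,1)\to\bb R^n$ a bounded semialgebraic map. There are a point $\mu^0\in\Omega$ and an integer $p\geq1$ such that $(\mu,s)\mapsto z(\mu,s^p)$ extends analytically to a neighbourhood of $(\mu^0,0)$.
\end{thm}

\section{The Kuiper--Kuo theorem and the gradient method}\label{sec_known}

We recall the classical results with which ours are to be compared. The following theorem is due to Kuiper \cite{Kuiper}, Kuo \cite{Kuo} and Bochnak--{\L}ojasiewicz \cite{BL}.

\begin{thm}\label{thm_KK}
For a $C^s$ germ $f:(\bb R^n,0)\to(\bb R,0)$ the following are equivalent:

(i) the $s$-jet of $f$ is $C^0$-sufficient in the class $C^s$, that is, every $C^s$ germ with this $s$-jet is obtained from $f$ by composition with a homeomorphism germ;

(ii) $|\nabla f(x)|\gtrsim|x|^{s-1}$ near $0$.
\end{thm}

The proof that (ii) implies (i) uses the vector field $v_0=\overline{\nabla f}/|\nabla f|^2$, which is the shortest solution of $\nabla f\cdot v=1$. If $f$ is smooth of multiplicity $m$ and satisfies \eqref{eq_loj}, the chain rule gives
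\[
|D^jv_0(x)|\lesssim|x|^{-\ell-j(\ell-m+2)}.
\]
Consequently $hv_0$ is of class $C^r$ if $h\in\ak m^k$ and $k>\ell+r(\ell-m+2)$. This leads to $C^r$ determinacy at order $\lfloor\ell+r(\ell-m+2)\rfloor$. Note that $\ell-m+2=2a-1$ when $m\geq3$.

\section{Slowly varying transversal vector fields}\label{sec_field}

In this section we replace $v_0$ by a solution of $\nabla f\cdot v=1$ that loses only $a$ powers of $|x|$ with each derivative. The local step is the following lemma. Its second inequality is of the type of Glaeser's inequality \cite{Glaeser}, and working on balls where a function is close to a Taylor polynomial of low degree is familiar from Fefferman--Phong \cite{FP}.

\begin{lem}\label{lem_local}
Let $G$ be a smooth map from a neighbourhood of $B=B(0,1)\subset\bb K^n$ to $\bb K^n$, with $|G|\geq1$ and $|D^2G|\leq\frac14$ on $B$. Then there is a unit vector $w\in\bb K^n$ such that the function $u=G\cdot w$ satisfies
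\[
|u|\geq\tfrac34\quad\text{and}\quad|Du|\leq2|u|\qquad\text{on }B(0,\tfrac12).
\]
Moreover, $|D^j(1/u)|$ is bounded on $B(0,\frac12)$ in terms of $j$ and of bounds for $|D^iG|$ on $B$ with $2\leq i\leq j$.
\end{lem}

No upper bound for $G$ or $DG$ is assumed here.

\begin{proof}
Let $A(z)=G(0)+DG(0)z$. On $B$ we have $|G-A|\leq\frac18$ and $|DG-DA|\leq\frac14$. The set $A(B)$ is compact and convex, and its point $p$ nearest to the origin satisfies $|p|\geq\frac78$. Put $w=\bar p/|p|$. By convexity, $\re(A(z)\cdot w)\geq|p|\geq\frac78$ for all $z\in B$.

Let $\beta$ be the norm of the $\bb K$-linear form $z\mapsto (DG(0)z)\cdot w$. The real part of this form takes the value $-\beta$ on $B$, so $\re(G(0)\cdot w)\geq\frac78+\beta$. Hence on $B(0,\frac12)$ we have
\[
\re u\geq\tfrac78+\beta-\tfrac12\beta-\tfrac18=\tfrac34+\tfrac12\beta,\qquad |Du|\leq\beta+\tfrac14\leq2|u|.
\]
For $i\geq2$ we have $|D^iu|/|u|\leq\frac43|D^iG|$. A partial derivative of $1/u$ is $1/u$ times a universal polynomial in the quotients $\partial^\gamma u/u$, and the last assertion follows.
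\end{proof}

In this section and the next, $\Sigma\subset\bb K^n$ is a closed set containing $0$, and $d(x)=\dist(x,\Sigma)$. We fix $m\geq3$ and $\ell>m-1$ and define $a$ by \eqref{eq_a}, so that $a>1$. We consider a germ $f\in\ak m$ such that, on a neighbourhood of $0$ and outside $\Sigma$,
\begin{equation}\label{eq_hyp}
|\nabla f|\geq c\,d^{\,\ell}\qquad\text{and}\qquad|D^jf|\lesssim d^{\,m-j}\quad\text{for all }j\geq3,
\end{equation}
where $c>0$. The second condition is automatic when $m=3$.

\begin{thm}\label{thm_field}
Under \eqref{eq_hyp}, there are a neighbourhood $U$ of $0$ and a $C^\infty$ vector field $v$ on $U\setminus\Sigma$ such that
\[
\nabla f\cdot v=1\qquad\text{and}\qquad|D^jv|\lesssim d^{-\ell-ja}\quad\text{for all }j\geq0.
\]
\end{thm}

\begin{proof}
Put $\rho=\theta d^{\,a}$, where $0<\theta\leq1/(2a)$ is a constant to be chosen. Near $0$ the function $\rho$ is $1$-Lipschitz and $\rho\leq d/2$. Let $U$ be a small open ball about $0$ and let $x\in U\setminus\Sigma$. On $B(x,\rho(x))$ the function $d$ lies between $\frac12d(x)$ and $\frac32d(x)$. Put $\varepsilon=c\,(d(x)/2)^\ell$ and
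\[
G(z)=\varepsilon^{-1}\nabla f\big(x+\rho(x)z\big),\qquad|z|\leq1.
\]
Then $|G|\geq1$. Since $\ell=2a+m-3$, for $j\geq2$ we have
\[
|D^jG|\lesssim\theta^j\,d(x)^{ja+(m-j-1)-\ell}=\theta^j\,d(x)^{(j-2)(a-1)}\leq\theta^j,
\]
with constants independent of $x$ and $\theta$. Fix $\theta$ so small that $|D^2G|\leq\frac14$ for all $x$. Lemma \ref{lem_local} gives a unit vector $w_x$ such that the vector field $v_x=w_x/(\nabla f\cdot w_x)$ is defined on $B(x,\rho(x)/2)$ and satisfies there
\begin{equation}\label{eq_localfield}
\nabla f\cdot v_x=1,\qquad|D^jv_x|\lesssim\varepsilon^{-1}\rho(x)^{-j}\lesssim d^{-\ell-ja},
\end{equation}
uniformly in $x$.

We glue these fields by a Whitney partition of unity. Take a maximal family of points $x_\nu\in U\setminus\Sigma$ for which the balls $B(x_\nu,\rho(x_\nu)/20)$ are disjoint. As $\rho$ is $1$-Lipschitz, the balls $B(x_\nu,\rho(x_\nu)/4)$ cover $U\setminus\Sigma$. Also $\rho\asymp\rho(x_\nu)$ on $B_\nu=B(x_\nu,\rho(x_\nu)/2)$, so by comparing volumes the family $(B_\nu)$ is locally finite off $\Sigma$ and has bounded overlap. Normalizing rescaled copies of one bump function, we get a partition of unity $(\chi_\nu)$ on $U\setminus\Sigma$ with $\chi_\nu$ supported in the interior of $B_\nu$ and $|D^j\chi_\nu|\lesssim\rho^{-j}$. By \eqref{eq_localfield} and the Leibniz rule, $v=\sum_\nu\chi_\nu v_{x_\nu}$ has the required properties.
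\end{proof}

\section{Triviality of perturbations of high order}\label{sec_trivial}

We now use the field $v$ to solve the Thom--Levine equation. First we record when a map defined off $\Sigma$ extends across it.

\begin{lem}\label{lem_extend}
Let $\sigma=q+\alpha\geq1$, let $U$ be an open ball about $0$ of radius at most $1$, and let $\xi$ be a $C^\infty$ map on $U\setminus\Sigma$ with $|D^j\xi|\leq Md^{\,a(\sigma-j)}$ for $0\leq j\leq q+1$. Then the extension of $\xi$ by zero is of class $\Lambda^\sigma$ on $U$, with norm $\lesssim M$.
\end{lem}

\begin{proof}
For $j\leq q$ the derivative $D^j\xi$ tends to $0$ at $\Sigma$. For $j<q$ it is $o(d)$, so its extension by zero is differentiable at the points of $\Sigma$ with derivative zero. Hence the extension of $\xi$ is $C^q$.

Let $x,y\in U$ with $d(y)\leq d(x)$. If $|x-y|\geq\frac12d(x)^a$, then
\[
|D^q\xi(x)|+|D^q\xi(y)|\leq2Md(x)^{a\alpha}\lesssim M|x-y|^\alpha.
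\]
Otherwise $d\asymp d(x)$ on the segment from $x$ to $y$, and
\[
|D^q\xi(x)-D^q\xi(y)|\lesssim Md(x)^{a(\alpha-1)}|x-y|\lesssim M|x-y|^\alpha.\qedhere
\]
\end{proof}

\begin{thm}\label{thm_relative}
Let $f$ satisfy \eqref{eq_hyp}, let $\sigma\geq1$ and let $k\geq\ell+\sigma a$. Let $h$ be a smooth germ that vanishes on $\Sigma$ and satisfies $|D^jh|\lesssim d^{\,k-j}$ off $\Sigma$ for all $j\geq0$. Then $f$ and $f+h$ are $\Lambda^\sigma$-equivalent, by a change of coordinates that fixes $\Sigma$ pointwise.
\end{thm}

\begin{proof}
Let $v$ be given by Theorem \ref{thm_field} and put $\omega=\nabla h\cdot v$. Since $a>1$, the Leibniz rule gives
\[
|D^j(hv)|\lesssim d^{\,k-\ell-ja},\qquad|D^j\omega|\lesssim d^{\,k-1-\ell-ja}.
\]
As $k-1-\ell\geq a-1>0$, we can shrink $U$ so that $|\omega|\leq\frac12$. Then $|D^j(1+\lambda\omega)^{-1}|\lesssim d^{-ja}$, uniformly in $\lambda\in[0,1]$. Define
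\[
\xi_\lambda=-\frac{h\,v}{1+\lambda\omega}\quad\text{on }U\setminus\Sigma,\qquad\xi_\lambda=0\quad\text{on }\Sigma.
\]
We have $\nabla(f+\lambda h)\cdot\xi_\lambda=-h$ on $U$, and $|D^j\xi_\lambda|\lesssim d^{\,k-\ell-ja}\leq d^{\,a(\sigma-j)}$ off $\Sigma$, uniformly in $\lambda$. By Lemma \ref{lem_extend} the fields $\xi_\lambda$ are bounded in $\Lambda^\sigma$. The same estimate shows that their derivatives of order at most $q$ are continuous in $(x,\lambda)$. Now apply Lemma \ref{lem_TL}; the flow fixes $\Sigma$ because $\xi_\lambda$ vanishes there.
\end{proof}

\section{Polynomials with prescribed exponent and multiplicity}\label{sec_example}

In this section we construct the polynomials that will show that Theorem \ref{thm_relative} is sharp. Fix integers $\ell\geq m\geq3$, so that $a\geq\frac32$, and an even integer $N\geq2$. We use the $n=2N+2$ coordinates
\[
z=(x,y,t),\qquad x=(x_1,\ldots,x_N),\quad y=(y_0,y_1,\ldots,y_N),
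\]
and put $Q(x)=x_1x_2+x_3x_4+\cdots+x_{N-1}x_N$.

Let $E\subset\bb C^N\setminus\{0\}$ be the finite set of non-zero points each of whose coordinates is either $0$ or an $(\ell-2)$-th root of unity. Choose a linear form $A(x)$ with real coefficients such that $Q+A^\ell$ has no zero on $E$. A large multiple of any real form without zeros on $E$ will do. Define
\[
G_0=t^\ell+t^{m-3}Q(x)+A(x)^\ell,\qquad G_i=t^{m-3}x_i^2-x_i^\ell\quad(1\leq i\leq N),
\]
and, for $\mu\in\Omega=(1,2)^{N+1}$,
\begin{equation}\label{eq_example}
f_\mu(x,y,t)=\sum_{j=0}^Ny_j\big(G_j(x,t)+\mu_jy_j^\ell\big).
\end{equation}
This polynomial is the sum of a form of degree $\ell+1$ and of the form
\[
H=t^{m-3}C(x,y),\qquad C=y_0Q(x)+y_1x_1^2+\cdots+y_Nx_N^2,
\]
of degree $m$. So $f_\mu$ has multiplicity $m$ and initial form $H$.

\begin{lem}\label{lem_G}
The map $G=(G_0,\ldots,G_N)$ satisfies $|G(x,t)|\gtrsim|(x,t)|^\ell$ near $0\in\bb C^{N+1}$.
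\end{lem}

\begin{proof}
Otherwise there is a sequence of points $(x,t)\to0$ along which $G=o(s^\ell)$, where $s=|(x,t)|$, and $(x,t)/s$ tends to a unit vector $(\zeta,\tau)$. From $G_i=o(s^\ell)$ we get
\begin{equation}\label{eq_limit}
t^{m-3}x_i^2/s^\ell\longrightarrow\zeta_i^\ell\qquad(1\leq i\leq N).
\end{equation}
If $\zeta=0$, then $t^{m-3}Q(x)=o(s^\ell)$ by \eqref{eq_limit}. Hence $G_0/s^\ell\to\tau^\ell\neq0$, a contradiction.

If $\zeta\neq0$, then \eqref{eq_limit} shows that $t^{m-3}/s^{\ell-2}$ has a finite limit $\kappa$, and that $\kappa=\zeta_i^{\ell-2}$ whenever $\zeta_i\neq0$. Since $m-3<\ell-2$, this forces $\tau=0$. We can write $\zeta=\gamma\zeta'$ with $\gamma^{\ell-2}=\kappa\neq0$ and $\zeta'\in E$. Then
\[
G_0/s^\ell\longrightarrow\kappa Q(\zeta)+A(\zeta)^\ell=\gamma^\ell\big(Q(\zeta')+A(\zeta')^\ell\big)\neq0,
\]
again a contradiction.
\end{proof}

The next proof uses the argument of Teissier's idealistic Bertini theorem \cite{Teissier1}.

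\begin{lem}\label{lem_exponent}
There is $\mu\in\Omega$ such that $f_\mu$ has {\L}ojasiewicz exponent $\ell$, both on $\bb C^n$ and on $\bb R^n$.
\end{lem}

\begin{proof}
We have $|\nabla f_\mu(0,0,t)|=|t|^\ell$, so it suffices to prove \eqref{eq_loj} on $\bb C^n$. Since $\partial f_\mu/\partial y_j=G_j+(\ell+1)\mu_jy_j^\ell$, Lemma \ref{lem_G} gives a constant $\kappa\in(0,1)$ such that \eqref{eq_loj} holds on the cone $|y|\leq\kappa|z|$ for all $\mu\in\Omega$.

For $\mu\in\Omega$ and $0<s<1$, choose semialgebraically a point $z(\mu,s)$ at which $|\nabla f_\mu|$ attains its minimum on $\{z\in\bb C^n:|z|=s,\ |y|\geq\kappa s\}$. For each $\mu$ the semialgebraic function $s^{-\ell}|\nabla f_\mu(z(\mu,s))|$ has a limit in $[0,\infty]$ as $s\to0$. We need one $\mu$ for which this limit is not zero. Suppose that it is zero for all $\mu$.

By Theorem \ref{thm_puiseux}, for $\mu$ in some open set and small $s$, the map $z$ is analytic in $(\mu,s^{1/p})$. As $|z|=s$, its expansion starts with the first power of $s$. Therefore $\partial z/\partial s=O(1)$ and $\partial z/\partial\mu_j=O(s)$. Put $F(\mu,s)=f_\mu(z(\mu,s))$. Then $\partial F/\partial s=o(s^\ell)$, and so $F=o(s^{\ell+1})$ for each $\mu$. Thus the coefficients of $s^e$ with $e\leq\ell+1$ in the expansion of $F$ vanish identically in $\mu$, and $\partial F/\partial\mu_j=o(s^{\ell+1})$. On the other hand,
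\[
\frac{\partial F}{\partial\mu_j}=y_j^{\ell+1}+\nabla f_\mu\cdot\frac{\partial z}{\partial\mu_j}=y_j^{\ell+1}+o(s^{\ell+1}).
\]
It follows that $y=o(s)$, which contradicts $|y|\geq\kappa s$.
\end{proof}

We will also need the following rigidity of $H$. Let $T=\{x=0,\ y=0\}$ be the $t$-axis and let $W=\{x=0\}$.

\begin{lem}\label{lem_axis}
Let $\psi$ be a bi-Lipschitz homeomorphism of $\bb K^n$ with $\psi(0)=0$ and $|H\circ\psi|\asymp|H|$. Then $\psi(T)=T$. If $\psi$ is $\bb R$-linear, then also $\psi(W)=W$.
\end{lem}

\begin{proof}
Let $M_j$ be the set of points $p\neq0$ with $\ord_pH\geq j$. This condition says that $H(z)=O(|z-p|^j)$ near $p$, so $\psi(M_j)=M_j$. The cubic $C$ has order at least $2$ exactly where $x=0$, and order $3$ exactly where $x=0$ and $y=0$. Hence on the open set $\{t\neq0\}$ we have $M_2=W$ and $M_3=T$.

We claim that every point $p=(x,y,0)$ of $M_3$ lies on a $\bb K$-submanifold of dimension at least $2$ contained in $M_3$. On $\{t=0\}$ we have $\ord H=m-3+\ord C$. There are three cases.
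\begin{itemize}
\item If $x\neq0$ and $y\neq0$, take the points $(\lambda x,\lambda'y,0)$ with $\lambda\lambda'\neq0$. The order of $C$ is constant there because $C$ is bihomogeneous.
\item If $x=0$, then $\ord_pC=2$, and we take $\{x=0,\ t=0\}\setminus\{0\}$.
\item If $y=0$, then $\ord_pC=1$, and we take $\{y=0,\ t=0\}\setminus\{0\}$.
\end{itemize}
By invariance of dimension, $T\setminus\{0\}$ is the set of points of $M_3$ having a neighbourhood in $M_3$ homeomorphic to $\bb K$. So $\psi(T)=T$. Near a non-zero point of $T$ the set $M_2$ coincides with $W$, so a linear $\psi$ preserves $W$.
\end{proof}

\section{Obstructions to equivalence}\label{sec_obstruction}

We keep the notation of Section \ref{sec_example}. Let $f=f_\mu$ with $\mu$ as in Lemma \ref{lem_exponent}, let $k>\ell$ be an integer, and put
\[
g=f+t^k.
\]
Both $f$ and $g$ have initial form $H$. We show that an equivalence between them forces $k$ to be large. In the proofs $t$ is a positive real number tending to $0$, and
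\[
\delta=t^a,\qquad\text{so that}\qquad\delta=o(t)\quad\text{and}\quad t^{m-3}\delta^2=t^\ell.
\]
At points $(x,y,t')$ with $|x|\lesssim\delta$ and $|y|,|t'|\lesssim t$ we have $|G_j|\lesssim t^\ell$, and therefore
\begin{equation}\label{eq_size}
|f|\lesssim t^\ell|y|,\qquad|\partial g/\partial y_j|\lesssim t^\ell.
\end{equation}

\subsection{The bi-Lipschitz case}

\begin{thm}\label{thm_obs_lip}
If $f$ and $g$ are weakly $\Lambda^1$-equivalent, then $k\geq\ell+a$.
\end{thm}

\begin{proof}
Let $\varphi$ be bi-Lipschitz with $|g\circ\varphi|\asymp|f|$, and write $p=\varphi(0,0,t)=(x,y,t')$. By Lemmas \ref{lem_rescale} and \ref{lem_axis}, we have $x,y=o(t)$ and $|t'|\asymp t$.

By \eqref{eq_size}, $|f|\lesssim t^\ell\delta$ on the ball of radius $\delta$ about $(0,0,t)$. The image of this ball contains $B(p,\kappa\delta)$ for a constant $\kappa>0$. So $|g|\lesssim t^\ell\delta$ on $B(p,\kappa\delta)$, and Lemma \ref{lem_poly}(i) gives
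\[
|D^2g(p)|\lesssim t^\ell\delta^{-1}=t^{m-3}\delta.
\]
Since $|x|^{\ell-2}=o(t^{m-3})$, at the point $p$ we have, for $1\leq i\leq N$,
\begin{align*}
\frac{\partial^2g}{\partial x_i\partial y_i}&=t'^{\,m-3}\big(2+o(1)\big)x_i,\qquad
\frac{\partial^2g}{\partial x_1\partial x_2}=t'^{\,m-3}\big(1+o(1)\big)y_0,\\
\frac{\partial^2g}{\partial x_i^2}&=t'^{\,m-3}\big((2+o(1))y_i+o(1)y_0\big).
\end{align*}
These formulas show in turn that $x_i$, $y_0$ and $y_i$ are $O(\delta)$. Then $|f(p)|\lesssim t^\ell\delta$ by \eqref{eq_size}, and
\[
t^k\asymp|t'|^k=|g(p)-f(p)|\lesssim t^\ell\delta=t^{\ell+a}.\qedhere
\]
\end{proof}

\subsection{The differentiable case}
The polynomial $f$ vanishes on the subspace $V=\{y=0\}$. We will show that no corresponding submanifold in the zero set of $g$ can be very regular.

\begin{lem}\label{lem_graph}
Let $\mathcal C$ be $\Lambda^\sigma$ with $\sigma>1$, or $C^r$ with $r\geq1$. If $f$ and $g$ are weakly $\mathcal C$-equivalent, there is a map germ $\eta:(\bb K^{N+1},0)\to(\bb K^{N+1},0)$ of class $\mathcal C$ such that
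\[
g(x,\eta(x,t),t)=0\qquad\text{and}\qquad\eta(0,t)=o(t).
\]
\end{lem}

\begin{proof}
Let $\varphi$ be the equivalence. Then $g$ vanishes on $\varphi(V)$. By Lemmas \ref{lem_rescale} and \ref{lem_axis}, the linear isomorphism $L=D\varphi(0)$ preserves $T$ and $W$. Let $\pi(x,y,t)=(x,t)$. If $v\in V$ and $\pi(Lv)=0$, then $Lv\in W$, so $v\in V\cap W=T$. Hence $Lv\in T\cap\ker\pi=\{0\}$. Thus $\pi\circ L$ is an isomorphism from $V$ to $\bb K^{N+1}$. By the inverse function theorem, $\varphi(V)$ is the graph of a map $\eta$ of class $\mathcal C$. Its tangent space $L(V)$ at $0$ contains $T$, which gives $\eta(0,t)=o(t)$.
\end{proof}

\begin{thm}\label{thm_obs_diff}
(i) Let $1<\sigma\leq N/3$. If $f$ and $g$ are weakly $\Lambda^\sigma$-equivalent, then $k\geq\ell+\sigma a$.

(ii) Let $r$ be an integer with $1\leq r\leq N/3$. If $f$ and $g$ are weakly $C^r$-equivalent, then $k>\ell+ra$.
\end{thm}

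\begin{proof}
We treat both cases together, putting $\sigma=r$ in case (ii). Let $\eta$ be given by Lemma \ref{lem_graph}. For $u>0$ let $\Delta_u=\{x\in\bb C^N:\max|x_i|\leq u\}$.

\smallskip
\emph{Step 1: passing to polynomials.}
For fixed $t$, restrict $\eta(\cdot,t)$ to real $x$. Let $P=(P_0,\ldots,P_N)$ be its Taylor polynomial at $x=0$, of degree $q$ in case (i), where $\sigma=q+\alpha$, and of degree $r$ in case (ii). Then
\[
|\eta(x,t)-P(x)|\leq e(t)\,\delta^\sigma\qquad\text{for }x\in[-\delta,\delta]^N,
\]
where $e(t)$ is bounded in case (i) and tends to $0$ in case (ii). From now on we regard $P$ as a polynomial map on $\bb C^N$. Its coefficients are bounded as $t\to0$ and $P(0)=o(t)$, so
\begin{equation}\label{eq_P}
|P(x)|\lesssim|x|+o(t)\qquad\text{on }\Delta_t.
\end{equation}
The polynomial $\Phi(x)=t^{3-m}g(x,P(x),t)$ has degree bounded independently of $t$. Since $g(x,\eta(x,t),t)=0$, the second inequality in \eqref{eq_size} gives $|\Phi|\lesssim e(t)\delta^{\sigma+2}$ on $[-\delta,\delta]^N$. By Lemma \ref{lem_poly}(ii),
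\begin{equation}\label{eq_Phi}
|\Phi|\lesssim e(t)\,\delta^{\sigma+2}\qquad\text{on }\Delta_\delta.
\end{equation}
Put $\Gamma_j(x)=t^{3-m}\big(G_j(x,t)+\mu_jP_j(x)^\ell\big)$. By \eqref{eq_example},
\begin{equation}\label{eq_identity}
\Phi=P_0\Gamma_0+P_1\Gamma_1+\cdots+P_N\Gamma_N+t^{k-\ell}\delta^2.
\end{equation}
Let $u_0=\delta/N$. Uniformly for $u_0\leq u\leq t$ and $x\in\Delta_u$, we have
\begin{equation}\label{eq_Gamma}
\Gamma_0=\delta^2+Q(x)+o(u^2),\qquad\Gamma_i=x_i^2+o(u^2)\quad(1\leq i\leq N).
\end{equation}
Indeed, by \eqref{eq_P} the error terms are at most a constant times
\[
t^{3-m}\big(u^\ell+o(t^\ell)\big)\leq u^2\,t^{\ell-m+1}+o(\delta^2)=o(u^2).
\]
In particular, for small $t$ we have $|\Gamma_i|\geq u^2/2$ at the points of $\Delta_u$ with $|x_i|=u$, and $|\Gamma_0|\geq\delta^2/2$ on $\Delta_{u_0}$.

\smallskip
\emph{Step 2: a residue.}
For $u_0\leq u\leq t$ and $\Psi$ holomorphic near $\Delta_u$, define
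\[
I_u(\Psi)=\frac{1}{(2\pi\sqrt{-1})^N}\int_{|x_1|=\cdots=|x_N|=u}\frac{\Psi\,dx_1\cdots dx_N}{\Gamma_1\cdots\Gamma_N}.
\]
This is a form of the Grothendieck residue (see \cite[Chapter 5]{GH}). We only need three elementary properties.

(a) $|I_u(\Psi)|\lesssim u^{-N}\sup_{\Delta_u}|\Psi|$. This follows from $|\Gamma_i|\geq u^2/2$ on the torus of integration.

(b) $I_u(\Gamma_i\Psi)=0$ for $1\leq i\leq N$. To see this, fix the variables $x_j$, $j\neq i$, with $|x_j|=u$. The functions $\Gamma_j$ with $j\neq0,i$ have no zero on the disc $|x_i|\leq u$, so the integral over $x_i$ vanishes by Cauchy's theorem.

(c) If $\Psi$ is a polynomial, then $I_u(\Psi)$ does not depend on $u$. Indeed, the integrand is a holomorphic $N$-form, hence closed, near the union of the tori with $u_0\leq u\leq t$, and Stokes' theorem applies.

\smallskip
\emph{Step 3: conclusion.}
Divide \eqref{eq_identity} by $\Gamma_0$ and apply $I_{u_0}$. By (b) and (c),
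\begin{equation}\label{eq_residue}
I_{u_0}(\Phi/\Gamma_0)=I_t(P_0)+t^{k-\ell}\,I_{u_0}(\delta^2/\Gamma_0).
\end{equation}
By (a), \eqref{eq_Phi} and \eqref{eq_P},
\[
|I_{u_0}(\Phi/\Gamma_0)|\lesssim e(t)\,\delta^{\sigma-N},\qquad|I_t(P_0)|\lesssim t^{1-N}.
\]
In the last term of \eqref{eq_residue} substitute $x=\delta w$. By \eqref{eq_Gamma}, as $t\to0$,
\[
\delta^NI_{u_0}(\delta^2/\Gamma_0)\longrightarrow\frac{1}{(2\pi\sqrt{-1})^N}\int_{|w_1|=\cdots=|w_N|=1/N}\frac{dw_1\cdots dw_N}{(1+Q(w))\,w_1^2\cdots w_N^2}.
\]
The limit is the coefficient of $w_1\cdots w_N$ in $1/(1+Q)$, which is $(-1)^{N/2}(N/2)!\neq0$. Multiplying \eqref{eq_residue} by $\delta^N$, we obtain
\[
t^{k-\ell}\lesssim e(t)\,t^{\sigma a}+t^{1+N(a-1)}.
\]
Since $N\geq3\sigma$ and $a\geq\frac32$, we have $N(a-1)\geq\sigma a$, so the last term is $o(t^{\sigma a})$. Thus $t^{k-\ell}=O(t^{\sigma a})$ in case (i) and $t^{k-\ell}=o(t^{ra})$ in case (ii). This proves the theorem.
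\end{proof}

\section{The optimal order of determinacy}\label{sec_main}

The main results now follow from Sections \ref{sec_trivial} and \ref{sec_obstruction}. They hold for $\bb K=\bb R$ and for $\bb K=\bb C$.

\begin{thm}\label{thm_upper}
Let $f\in\ak m^2$, and let $m$ be the maximum of $3$ and the multiplicity of $f$. Suppose that $|\nabla f(x)|\gtrsim|x|^\ell$ near $0$ for a real number $\ell>m-1$, and put $a=(\ell-m+3)/2$. Then $f$ is determined by its jet of the order given in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c}
\hline
Equivalence & Order of the jet\\ \hline
bi-Lipschitz & $\lceil\ell+a\rceil-1$\\
$\Lambda^\sigma$, $\sigma\geq1$ & $\lceil\ell+\sigma a\rceil-1$\\
$C^r$, $r\geq1$ & $\lfloor\ell+ra\rfloor$\\ \hline
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
Take $\Sigma=\{0\}$. By Taylor's formula, $f$ satisfies \eqref{eq_hyp}, and every $h\in\ak m^k$ satisfies $|D^jh|\lesssim|x|^{k-j}$ for all $j$. Theorem \ref{thm_relative} with $k=\lceil\ell+\sigma a\rceil$ gives the first two rows. For the third row let $k=\lfloor\ell+ra\rfloor+1$. Then $\sigma=(k-\ell)/a>r$, and a $\Lambda^\sigma$-equivalence is a $C^r$-equivalence.
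\end{proof}

\begin{thm}\label{thm_lower}
Let $\ell\geq m\geq3$ be integers and let $N\geq2$ be even. There is a polynomial $f$ with real coefficients in $2N+2$ variables, of multiplicity $m$ and {\L}ojasiewicz exponent $\ell$, for which the orders in Theorem \ref{thm_upper} cannot be lowered for bi-Lipschitz equivalence, for $\Lambda^\sigma$-equivalence with $\sigma\leq N/3$, or for $C^r$-equivalence with $r\leq N/3$. This remains true if equivalence is replaced by weak equivalence.
\end{thm}

\begin{proof}
Take $f=f_\mu$ from Lemma \ref{lem_exponent}. Let $k$ be the order in the relevant row of the table. Then $k>\ell$, because $a\geq\frac32$, and $f+t^k$ has the same $(k-1)$-jet as $f$. In the first two rows $k<\ell+\sigma a$, with $\sigma=1$ in the first, and in the third row $k\leq\ell+ra$. By Theorems \ref{thm_obs_lip} and \ref{thm_obs_diff}, $f+t^k$ is not weakly equivalent to $f$ in the class concerned.
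\end{proof}

\begin{rem}\label{rem_dimension}
Over $\bb C$ the number of variables in Theorem \ref{thm_lower} has to grow with $r$. If a holomorphic germ in $n$ variables satisfies \eqref{eq_loj} with $\ell$ an integer, its Jacobian ideal contains $\ak m^{n\ell}$ by the Brian\c con--Skoda theorem \cite{BS}. It is then analytically determined by its $(n\ell+1)$-jet (see \cite{Wall}). So for $m=3$ the $C^r$ order can be attained only if $n>r/2$. We do not determine the optimal order for each fixed $n$.
\end{rem}

Taking $m=3$ and $\ell=s-1$ in the two theorems and using Theorem \ref{thm_KK}, we can compare topological sufficiency with the finer notions directly.

\begin{cor}
Let $s\geq4$ and let $f\in\ak m^2$ be a real germ whose $s$-jet is $C^0$-sufficient in the class $C^s$. Then:

(1) $f$ is bi-Lipschitz determined by its jet of order $\lceil\frac32(s-1)\rceil-1$;

(2) $f$ is $C^r$-determined by its jet of order $\lfloor(1+\frac r2)(s-1)\rfloor$, for every $r\geq1$;

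(3) for every $s\geq4$ and $r\geq1$ there is a polynomial satisfying the hypothesis for which the orders in (1) and (2) are the least possible.
\end{cor}

\begin{proof}
By Theorem \ref{thm_KK} the hypothesis is equivalent to \eqref{eq_loj} with $\ell=s-1$. Then \eqref{eq_hyp} holds with $\Sigma=\{0\}$ and $m=3$, whatever the multiplicity of $f$, so the proof of Theorem \ref{thm_upper} applies with $a=(s-1)/2$. This gives (1) and (2). Part (3) is Theorem \ref{thm_lower} with $m=3$ and $N\geq3r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BeK}
K.~Bekka and S.~Koike.
\newblock Characterisations of $V$-sufficiency and $C^0$-sufficiency of relative jets.
\newblock {\em Hokkaido Math. J.}, 53(1):1--50, 2024.

\bibitem{BK}
J.~Bochnak and W.~Kucharz.
\newblock Sur les germes d'applications diff\'erentiables \`a singularit\'es isol\'ees.
\newblock {\em Trans. Amer. Math. Soc.}, 252:115--131, 1979.

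\bibitem{BL}
J.~Bochnak and S.~{\L}ojasiewicz.
\newblock A converse of the Kuiper--Kuo theorem.
\newblock In {\em Proceedings of Liverpool Singularities Symposium I}, volume 192 of {\em Lecture Notes in Math.}, pages 254--261. Springer, Berlin, 1971.

\bibitem{BS}
J.~Brian\c con and H.~Skoda.
\newblock Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de $\mathbb C^n$.
\newblock {\em C. R. Acad. Sci. Paris S\'er. A}, 278:949--951, 1974.

\bibitem{BLM}
S.~Bromberg and S.~L\'opez de Medrano.
\newblock $C^r$-sufficiency of quasihomogeneous functions.
\newblock {\em Mat. Contemp.}, 5:31--42, 1993.

\bibitem{FP}
C.~Fefferman and D.~H. Phong.
\newblock On positivity of pseudo-differential operators.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 75(10):4673--4674, 1978.

\bibitem{FR}
A.~Fernandes and M.~A.~S. Ruas.
\newblock Bi-Lipschitz determinacy of quasihomogeneous germs.
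\newblock {\em Glasg. Math. J.}, 46(1):77--82, 2004.

\bibitem{Glaeser}
G.~Glaeser.
\newblock Racine carr\'ee d'une fonction diff\'erentiable.
\newblock {\em Ann. Inst. Fourier}, 13(2):203--210, 1963.

\bibitem{GH}
P.~Griffiths and J.~Harris.
\newblock {\em Principles of algebraic geometry}.
\newblock Wiley, New York, 1978.

\bibitem{HP}
J.-P. Henry and A.~Parusi\'nski.
\newblock Existence of moduli for bi-Lipschitz equivalence of analytic functions.
\newblock {\em Compositio Math.}, 136(2):217--235, 2003.

\bibitem{Kuiper}
N.~H. Kuiper.
\newblock $C^1$-equivalence of functions near isolated critical points.
\newblock In {\em Symposium on Infinite-Dimensional Topology}, volume 69 of {\em Ann. of Math. Studies}, pages 199--218. Princeton Univ. Press, 1972.

\bibitem{Kuo}
T.-C. Kuo.
\newblock On $C^0$-sufficiency of jets of potential functions.
\newblock {\em Topology}, 8:167--171, 1969.

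\bibitem{Migus}
P.~Migus.
\newblock $C^r$-right equivalence of analytic functions.
\newblock arXiv:1409.4309, 2014.

\bibitem{MRS}
P.~Migus, T.~Rodak, and S.~Spodzieja.
\newblock Sufficiency of non-isolated singularities.
\newblock arXiv:1506.01243, 2015.

\bibitem{NRT}
N.~Nguyen, M.~A.~S. Ruas, and S.~Trivedi.
\newblock Classification of Lipschitz simple function germs.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 121(1):51--82, 2020.

\bibitem{Pawlucki}
W.~Paw{\l}ucki.
\newblock Le th\'eor\`eme de Puiseux pour une application sous-analytique.
\newblock {\em Bull. Polish Acad. Sci. Math.}, 32:555--560, 1984.

\bibitem{RS}
M.~A.~S. Ruas and M.~J. Saia.
\newblock $C^l$-determinacy of weighted homogeneous germs.
\newblock {\em Hokkaido Math. J.}, 26(1):89--99, 1997.

\bibitem{Sampaio}
J.~E. Sampaio.
\newblock Bi-Lipschitz homeomorphic subanalytic sets have bi-Lipschitz homeomorphic tangent cones.
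\newblock {\em Selecta Math. (N.S.)}, 22(2):553--559, 2016.

\bibitem{Takens}
F.~Takens.
\newblock A note on sufficiency of jets.
\newblock {\em Invent. Math.}, 13:225--231, 1971.

\bibitem{Teissier1}
B.~Teissier.
\newblock Cycles \'evanescents, sections planes et conditions de Whitney.
\newblock {\em Ast\'erisque}, 7--8:285--362, 1973.

\bibitem{Teissier2}
B.~Teissier.
\newblock Vari\'et\'es polaires I. Invariants polaires des singularit\'es d'hypersurfaces.
\newblock {\em Invent. Math.}, 40(3):267--292, 1977.

\bibitem{Valette}
G.~Valette.
\newblock Bi-Lipschitz sufficiency of jets.
\newblock {\em J. Geom. Anal.}, 19(4):963--993, 2009.

\bibitem{Wall}
C.~T.~C. Wall.
\newblock Finite determinacy of smooth map-germs.
\newblock {\em Bull. London Math. Soc.}, 13(6):481--539, 1981.

\end{thebibliography}
\end{document}
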